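\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float,hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\PCob}{\underline{\Omega}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
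\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\title{Duality between cobordism and bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a duality theorem for the geometric cobordism rings of singular schemes. If $X \to Y$ is projective, then bordism classes on $X$ correspond bijectively to natural linear maps from the precobordism ring of $X \times_Y T$ to the bordism group of $T$, where $T$ runs over the smooth $Y$-schemes. This holds integrally, over any Noetherian base ring of finite dimension, for every oriented homology theory that has localization, homotopy invariance and nil-invariance. Such a theory is moreover determined by its values on smooth schemes. In characteristic 0 we identify operational cobordism with the theory of all Gysin maps between geometric cobordism rings, and we show that operational $K$-theory is its multiplicative specialization. The corresponding statement for Fulton's operational Chow ring is false.
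\end{abstract}

\tableofcontents

\section{Introduction}

On a smooth variety, algebraic cobordism is a homology theory and a cohomology theory at once. On a singular variety the two come apart. The homology theory is the algebraic bordism $\Omega_*$ of Levine and Morel \cite{LM}, which refines Chow groups and the $K$-theory of coherent sheaves. The cohomology theory took longer to find. Building on work of Lowrey and Sch\"urg \cite{LS}, Annala and Yokura \cite{An1,AY,An2} constructed rings generated by projective quasi-smooth morphisms $V \to X$ of derived schemes. These rings refine the $K$-theory of vector bundles. Unlike bordism, they are sensitive to nilpotents and are not homotopy invariant. The table lists the theories that we will use.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|}
\hline
Symbol & Theory \\ \hline
$\Omega_*$ & Algebraic bordism \cite{LM,LS} \\ \hline
$\PCob^*$ & Universal precobordism \cite{AY} \\ \hline
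$\Omega^*$ & Its quotient by the snc relations \cite{An3} \\ \hline
$\op\Omega^*$ & Operational cobordism \cite{GK1} \\ \hline
$\op K^0$, $\op\CH^*$ & Operational $K$-theory \cite{AP} and Chow theory \cite{Fu} \\ \hline
\end{tabular}
\caption{Geometric and operational theories.}
\end{table}

Annala compared these theories in \cite{An3}. In characteristic 0, the bivariant theory $\Omega^*$ has $\Omega_*$ as its homology theory, and it maps to the operational theory $\op\Omega^*$. The last map is not an isomorphism, so the usual recipe for making cohomology out of homology does not give back the geometric rings.

We ask the opposite question: can homology be recovered from geometric cohomology? One would hope so of any correct cohomology theory. In topology the answer is Spanier--Whitehead duality. For a projective scheme $X$ over a field, coherent complexes on $X$ are the linear functionals on the category of perfect complexes (see \cite{BNP}). Both statements concern spectra or categories. The geometric theories provide only Abelian groups, with a localization sequence that is only right exact. We show that duality holds nevertheless, with no Ext terms.

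\subsection{Summary of results}

Fix a Noetherian ring $A$ of finite Krull dimension. A \emph{localizing theory} is, roughly, an oriented homology theory on quasi-projective derived $A$-schemes that has a right exact localization sequence, is homotopy invariant, and ignores nilpotents (Definition \ref{LocDef}). Examples are $G_0$ over any such $A$, Chow groups over any field, and $R \otimes_\Lb \Omega_*$ for any $\Lb$-algebra $R$ over a field of characteristic 0.

Let $H$ be a localizing theory and let $f: X \to Y$ be projective. For a $Y$-scheme $T$, write $f_T: X_T \to T$ for the derived base change of $f$. A \emph{transfer along $f$} is a family of $\PCob^*(T)$-linear maps
$$\lambda_T: \PCob^*(X_T) \to H(T),$$
indexed by the smooth $Y$-schemes $T$, that commutes with pullback along all $Y$-morphisms $T' \to T$. A class $\beta \in H(X)$ with pullbacks $\beta_T \in H(X_T)$ defines the transfer
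$$\lambda^\beta_T(\alpha) := f_{T*}(\alpha \cap \beta_T).$$
Our main result says that there are no others.

\begin{thm}\label{DualityThm}
Let $H$ be a localizing theory and $f: X \to Y$ a projective morphism of quasi-projective derived $A$-schemes. Every transfer along $f$ equals $\lambda^\beta$ for a unique $\beta \in H(X)$. That is,
$$H(X) \cong \Hom_{\PCob^*}\big(\PCob^*(X \times_Y -),\, H(-)\big),$$
where the right hand side is formed in presheaves of modules on smooth $Y$-schemes.
\end{thm}

\noindent Nothing is assumed about the singularities of $X$, $Y$ or $f$, and the proof does not use resolution of singularities. Its main step is Theorem \ref{LocalThm}, which produces a theory with supports from the groups $H(T)$ alone. In particular, the homology of any singular scheme is a direct summand of that of a smooth affine hypersurface (Corollary \ref{HypersurfaceCor}). The same step gives our second result.

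\begin{thm}\label{ExtensionThm}
Let $H'$ be a Borel--Moore functor (Definition \ref{BMDef}) and $H$ a localizing theory. Suppose that homomorphisms $\phi: H'(T) \to H(T)$ are given for smooth $A$-schemes $T$, and that they commute with pullbacks and projective pushforwards. Then $\phi$ has a unique extension to all quasi-projective derived $A$-schemes that commutes with quasi-smooth pullbacks and projective pushforwards. In particular, a localizing theory is determined by its restriction to smooth schemes.
\end{thm}

The remaining results are about operational theories, and for them $A = k$ is a field of characteristic 0. The first describes operational cobordism without reference to the homology of any singular scheme.

\begin{thm}\label{OperationalThm}
Let $f: X \to Y$ be projective. Then $\op\Omega^*(X \to Y)$ is isomorphic to the group of families of $\Omega^*(T)$-linear maps
$$\Omega^*(X_T) \to \Omega^*(T),$$
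indexed by the morphisms $T \to Y$ with $T$ smooth over $k$, that commute with pullbacks.
\end{thm}

It is observed in \cite{An3} that operational cobordism has no Conner--Floyd theorem with respect to vector bundles. It does have one with respect to operational $K$-theory. Let $\Zb_m$ and $\Zb_a$ be the integers with the multiplicative and the additive formal group law, and let $\op R^*$ be the operational theory of $R \otimes_\Lb \Omega_*$.

\begin{thm}\label{CFThm}
\begin{enumerate}
\item Let $X \to Y$ be a morphism of quasi-projective $k$-schemes. If $R$ is a Landweber exact graded $\Lb$-algebra, then $R \otimes_\Lb \op\Omega^*(X \to Y) \cong \op R^*(X \to Y)$. In particular,
$$\Zb_m \otimes_\Lb \op\Omega^*(X \to Y) \cong \op K^0(X \to Y).$$
\item There is a projective variety $Y$ and a class in $\op\CH^2(Y)$ that is not in the image of $\Zb_a \otimes_\Lb \op\Omega^*(Y)$.
\end{enumerate}
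\end{thm}

Let us place these results among earlier ones. Homology has been constructed from cohomology \emph{with supports} by Fulton and MacPherson \cite{FM}, Levine \cite{Le} and D\'eglise \cite{De}. For a theory represented by a motivic spectrum, duality for maps of spectra is part of the six functor formalism. Theorem \ref{DualityThm} concerns maps of presheaves of groups, and assumes neither supports nor representability. Vishik \cite{Vi} extends a theory from smooth to singular varieties by a colimit over smooth varieties mapping in, which is adapted to maps out of the extension. Theorem \ref{ExtensionThm} concerns maps into it. The idea of treating systems of Gysin maps as bivariant classes is Yokura's co-operational theory \cite{Yo}. Theorems \ref{DualityThm} and \ref{OperationalThm} compute a linear version of that theory for cobordism.

Three devices in the proofs are borrowed. The quadric $\sum f_i u_i = t(1-t)$ goes back to Mohan Kumar and Nori, and its role as a model of a motivic sphere and as a classifying space is developed in \cite{ADF,AF}. The reduction to divisors in Lemma \ref{InjLem} is the Cayley trick (see \cite{Ji} for Chow groups). We also make constant use of Jouanolou's affine bundles \cite{Jo}.

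Two limitations should be stated. We classify transfers only on smooth test schemes, whereas Yokura allows all test schemes. We also do not compute the geometric bivariant groups $\Omega^*(X \to Y)$ when $Y$ is singular.

\subsection{Structure of the article}

Section \ref{BackgroundSect} collects what we need about precobordism, defines localizing theories, and gives a normal form for derived regular embeddings. Theorems \ref{DualityThm} and \ref{ExtensionThm} are proved in Sections \ref{DualitySect} and \ref{ExtensionSect}. Section \ref{OperationalSect} treats the operational theories.

\subsection*{Conventions}

We write $\Cc_A$ for the $\infty$-category of quasi-projective Noetherian derived $A$-schemes, and $\Sm_Y$ for the objects of $\Cc_A$ that are smooth over $Y$. Every morphism in $\Sm_Y$ is quasi-smooth. Fibre products are derived, $\tau_0$ is truncation, and $Z(s)$ is the derived vanishing locus of a section $s$. We identify an open and closed subscheme with its underlying set. The bundle $\Pb(F)$ parametrizes lines in $F$, and $\Lb$ is the Lazard ring.

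An \emph{affine bundle} is a torsor under a vector bundle. Every object of $\Cc_A$ carries an affine bundle with affine total space: embed it as a closed subscheme in an open subset of $\Pb^n_A$ and apply \cite{Jo} to the latter. Gradings play no role before Section \ref{OperationalSect} and are suppressed.

\section{Background on localizing theories}\label{BackgroundSect}

This section fixes the framework and proves three preliminary lemmas.

\subsection{Precobordism rings}

The commutative ring $\PCob^*(X)$ is generated as a group by the classes $[V \to X]$ of projective quasi-smooth morphisms. The relations are additivity in $V$ and the derived double point relations (\cite{An3} Construction 3.10). Products and pullbacks are given by fibre products, and the pushforward $g_!$ along a projective quasi-smooth morphism is given by composition. We use the following results of \cite{An2}.
\begin{enumerate}
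\item[$(P_1)$] Vector bundles have nilpotent Chern classes, which are natural and satisfy the Whitney formula. If $s$ is a section of a bundle $F$ of rank $r$ on $X$, then $c_r(F) = [Z(s) \to X]$.
\item[$(P_2)$] The first Chern class of a tensor product of line bundles is given by a formal group law with coefficients in $\PCob^*(\Spec(A))$.
\item[$(P_3)$] Pullback to a flag bundle is injective.
\end{enumerate}

\begin{lem}\label{KunnethLem}
Let $G$ be a Grassmannian over $A$ and let $p: G \times X \to X$ be the projection. Every element of $\PCob^*(G \times X)$ is a finite sum $\sum_i b_i \cdot p^*(\alpha_i)$, where the $b_i$ are pulled back from $G$.
\end{lem}
\begin{proof}
Let $\Sc$ and $\Qc$ be the universal subbundle and quotient bundle. The diagonal $\Delta \subset G \times G$ is the vanishing locus of a regular section of $\Sc^\vee \boxtimes \Qc$. By $(P_1)$--$(P_3)$, its class is a polynomial over $\PCob^*(\Spec(A))$ in the Chern classes of $\pr_1^*\Sc^\vee$ and $\pr_2^*\Qc$. Hence $[\Delta] = \sum_i a_i \times b_i$. Letting $[\Delta]$ act on $\alpha \in \PCob^*(G \times X)$ as a correspondence gives $\alpha = \sum_i b_i \cdot p^*p_!(a_i \cdot \alpha)$.
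\end{proof}

\subsection{Localizing theories}

\begin{defn}\label{BMDef}
A \emph{Borel--Moore functor} $H$ assigns an Abelian group $H(X)$ to each $X \in \Cc_A$, a pushforward $g_*$ to each projective morphism, and a pullback $g^!$ to each quasi-smooth morphism. Both are functorial and depend only on the homotopy class of $g$. They satisfy the push-pull formula in derived Cartesian squares. Finally, pushforward identifies $H(X) \oplus H(X')$ with $H(X \sqcup X')$.
\end{defn}

A cycle $v: V \to X$ acts on $H(X)$ by $[V \to X] \cap \beta := v_*v^!\beta$.

\begin{defn}\label{LocDef}
A \emph{localizing theory} is a Borel--Moore functor $H$ with the following properties.
\begin{enumerate}
\item[$(O)$] The action of cycles on $H(X)$ factors through $\PCob^*(X)$.
\item[$(H)$] Pullback along an affine bundle is an isomorphism.
\item[$(L)$] If $Z \hook X$ is a closed embedding with complement $U$, then the sequence $H(Z) \to H(X) \to H(U) \to 0$ is exact.
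\item[$(N)$] The pushforward $H(\tau_0(X)) \to H(X)$ is an isomorphism.
\end{enumerate}
\end{defn}

\begin{ex}
\begin{enumerate}
\item Over a field of characteristic 0, the homology theory of the bivariant theory $\Omega^*$ is $X \mapsto \Omega_*(\tau_0(X))$, by \cite{An3} Theorem 1.1 and \cite{LS} Theorem 5.12. This gives $(O)$ and $(N)$. Properties $(L)$ and $(H)$ are \cite{LM} Theorems 3.2.7 and 3.6.3. All four are preserved by $R \otimes_\Lb -$.
\item The functor $G_0$ is localizing over any $A$. Cycles act through the homomorphism $\PCob^*(X) \to K^0(X)$ of \cite{An2}, and the other axioms are homotopy invariance, localization and d\'evissage \cite{Qu}.
\item Over any field, $X \mapsto \CH_*(\tau_0(X))$ with virtual pullbacks \cite{Ma} is localizing. For $(H)$ and $(L)$ see \cite{Fu}. The double point relations hold because intersection with pseudo-divisors is additive and because $p_*p^! = 0$ for a $\Pb^1$-bundle $p$.
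\end{enumerate}
\end{ex}

From now on $H$ is a localizing theory. Functoriality and push-pull show that $H(X)$ is a $\PCob^*(X)$-module, and that
\begin{gather*}
g^!(a \cap \beta) = g^*(a) \cap g^!\beta, \qquad g_*(g^*(a) \cap \beta) = a \cap g_*\beta, \\
g_*(a \cap g^!\beta) = g_!(a) \cap \beta
\end{gather*}
whenever these expressions are defined. By $(N)$, the map $g_*$ depends only on $\tau_0(g)$.

\begin{lem}\label{ZeroLocusLem}
Let $s$ be a section of a vector bundle $F$ of rank $r$ on $S$.
\begin{enumerate}
\item The embedding $j: Z(s) \hook S$ satisfies $j^!j_*\beta = c_r(F) \cap \beta$.
\item Let $0 \to F' \to F \to F'' \to 0$ be an exact sequence of vector bundles, and let $s''$ be the image of $s$. On $Z(s'')$ the section $s$ lifts to a section $s'$ of $F'$, and $Z(s') \simeq Z(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
Push-pull gives $j^!j_* = \pr_{1*}\pr_2^!$, where $\pr_1$ and $\pr_2$ are the projections of $Z(s) \times_S Z(s)$. They have the same truncation, so $\pr_{1*} = \pr_{2*}$. Since $\pr_2$ is the vanishing locus of $j^*s$, the first claim follows from $(P_1)$. For the second, factor the zero section of $F$ as $S \to F' \to F$, note that $F' = F \times_{F''} S$, and pull back along $s$.
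\end{proof}

\subsection{A normal form for derived regular embeddings}

By a \emph{triple} $V \hook Z \hook T$ we mean two closed embeddings, of which the first is derived regular of constant virtual codimension. It is \emph{standard} if there is a section $s$ of a vector bundle on $T$ such that $V$ is equivalent over $Z$ to an open and closed subscheme of $Z \times_T Z(s)$. We consider two moves on triples.
\begin{enumerate}
\item[$(J)$] Pull the triple back along an affine bundle $T' \to T$.
\item[$(G)$] Choose a morphism $\gamma$ from $V$ to a Grassmannian $G$, and use it to form the triple $V \hook G \times Z \hook G \times T$.
\end{enumerate}

\begin{lem}\label{NormalFormLem}
Every triple can be made standard by the moves $(J)$, $(G)$, $(J)$.
\end{lem}
\begin{proof}
After $(J)$ we may assume that $T$, and hence $V$, is affine. The conormal bundle $\Nc^\vee_{V/Z}$ is then globally generated, so it equals $\gamma^*\Qc$ for some $\gamma: V \to G$. Apply $(G)$. The new conormal bundle is an extension of $\gamma^*\Omega^1_G$ by $\gamma^*\Qc$, which splits because $V$ is affine. After a second application of $(J)$, therefore, $T$ is affine and $\Nc^\vee_{V/Z} \simeq F|_V$ for a vector bundle $F$ on $T$.

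Let $\Ic$ be the fibre of $\Oc_Z \to \Oc_V$. By \cite{An3} Corollary A.6, there is an isomorphism $\pi_0(\Ic|_V) \cong \pi_0(\Nc^\vee_{V/Z})$, natural in the closed embedding. Since $F|_Z$ is projective, we can choose a map $F|_Z \to \Ic$ that induces a surjection onto $\pi_0(\Nc^\vee_{V/Z})$. Such a map is a section of $F^\vee$ on $Z$ together with a nullhomotopy on $V$. As $T$ is affine, the section extends up to homotopy to a section $s$ on $T$. We obtain a closed embedding
$$V \hook V' := Z \times_T Z(s)$$
over $Z$, and $F|_Z \to \Ic$ factors through the fibre of $\Oc_Z \to \Oc_{V'}$. By naturality, $\Nc^\vee_{V'/Z}|_V \to \Nc^\vee_{V/Z}$ is surjective on $\pi_0$. The two bundles have the same rank, so this map is an equivalence. Hence the closed embedding $V \hook V'$ is \'etale, and so it is also open.
\end{proof}

\section{Proof of Theorem \ref{DualityThm}}\label{DualitySect}

Pushing a class forward from a closed subscheme $Z$ into an ambient scheme loses information. The idea of the proof is that nothing is lost if $Z$ is first doubled and the class is placed on only one of the two copies. Section \ref{DoublingSubSect} proves this, Section \ref{LocalSubSect} turns it into a description of $H(Z)$, and Section \ref{ProofSubSect} deduces the theorem.

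In the first two subsections we fix $Y \in \Cc_A$, an object $M \in \Sm_Y$ and a closed embedding $Z \hook M$.

\begin{defn}
A \emph{test pair} $(T,W)$ for $Z \hook M$ is a morphism $T \to M$ in $\Sm_Y$ together with an open and closed subscheme $W \subset Z \times_M T$. It is \emph{smooth} if $T \to M$ is smooth. The projection $g: W \to Z$ is quasi-smooth and $w: W \to T$ is a closed embedding. For $\beta \in H(Z)$ we set
$$\beta_W := w_*g^!\beta \in H(T).$$
\end{defn}

If $h: T' \to T$ is a morphism in $\Sm_Y$ and $j: Z' \hook Z$ is a closed embedding, then push-pull gives
\begin{equation}\label{PushPullEq}
h^!(\beta_W) = \beta_{h^{-1}W} \quad \text{and} \quad (j_*\beta')_W = \beta'_{j^{-1}W}.
\end{equation}

\subsection{Doubling}\label{DoublingSubSect}

We begin with divisors. No long exact sequence is available, so we prove injectivity by constructing a retraction.

\begin{lem}\label{DivisorLem}
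Let $h$ be a section of a line bundle $\Ls$ on $P \in \Cc_A$, and let $D = Z(h)$. Let $T$ be the derived subscheme of $\Ls^\vee \times \Ab^1$ defined by
$$hu = t(1-t).$$
Then $T \to P$ is smooth, and $D \times_P T$ is the disjoint union of the loci $D^0$ and $D^1$ where $t = 0$ and $t = 1$. The map $H(D) \to H(T)$, $\beta \mapsto \beta_{D^1}$, is injective.
\end{lem}
\begin{proof}
The relative differential of $hu - t(1-t)$ is $h\,du + (2t-1)\,dt$. At a point of $T$ where $h$ vanishes we have $t \in \{0,1\}$, so $2t - 1 = \pm 1$. This proves the first two claims.

Consider the section $s = (h, t(1-t))$ of $F = \Ls \oplus \Oc$ on $P \times \Ab^1$. Let $\overline T \subset \Pb(F)$ be the vanishing locus of its image in $F/\Oc(-1)$. By Lemma \ref{ZeroLocusLem}, $s$ lifts to a section $s'$ of $\Oc(-1)$ on $\overline T$, and
$$Z(s') = E_0 \sqcup E_1, \qquad E_i = \Pb(F)|_{D \times \{i\}}.$$
Write $e_i: E_i \hook \overline T$ and $p_i: E_i \to D$ for the natural maps, and put
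$$\bar\rho := p_{0*}e_0^! - p_{1*}e_1^!: H(\overline T) \to H(D).$$

The part of $\overline T$ outside the section $\Pb(\Oc) \subset \Pb(F)$ is $T$. There $\Oc(-1) \simeq \Ls$ and $s' = h$, so $E_i \cap T = D^i$. The intersection of $\overline T$ with $\Pb(\Oc)$ is a closed embedding $b: D \times \Ab^1 \hook \overline T$. There $\Oc(-1) \simeq \Oc$ and $s' = t(1-t)$. By push-pull, $p_{i*}e_i^!b_*$ is the pullback along $D \times \{i\} \hook D \times \Ab^1$. By $(H)$ it does not depend on $i$. Hence $\bar\rho\, b_* = 0$, and by $(L)$ the map $\bar\rho$ descends to $\rho: H(T) \to H(D)$.

The class $\beta_{D^1}$ is the restriction of $e_{1*}p_1^!\beta$. Since $E_0$ and $E_1$ are disjoint, Lemma \ref{ZeroLocusLem} gives
$$\rho(\beta_{D^1}) = -p_{1*}\big(c_1(\Oc(-1)) \cap p_1^!\beta\big).$$
The inverse series of the formal group law has the form $-x\,g(x)$ with $g(0) = 1$. The bundle $\Oc(1)$ on $E_1$ has a section with vanishing locus $\Pb(\Ls) \simeq D$, on which it restricts to $\Ls^\vee$. Therefore
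$$\rho(\beta_{D^1}) = g\big(c_1(\Ls^\vee)\big) \cap \beta.$$
The factor $g(c_1(\Ls^\vee))$ is a unit because $c_1(\Ls^\vee)$ is nilpotent.
\end{proof}

For the rest of this subsection and the next, choose an affine bundle $\tilde M \to M$ with $\tilde M$ affine. Choose functions $f_1, \dots, f_r$ on $\tilde M$, with $r \geq 1$, that generate the ideal of $\tau_0(Z \times_M \tilde M)$, and put $\tilde Z = Z(f_1, \dots, f_r)$. Axioms $(H)$ and $(N)$ identify $H(Z)$ with $H(\tilde Z)$. By \eqref{PushPullEq}, this identification preserves $\beta_W$ for every test pair that lies over $\tilde M$.

\begin{lem}\label{InjLem}
There is a smooth test pair $(T,W)$ for which $\beta \mapsto \beta_W$ is injective.
\end{lem}
\begin{proof}
Let $P = \Pb^{r-1} \times \tilde M$, let $h = \sum f_ix_i \in \Gamma(P, \Oc(1))$, and let $D = Z(h)$. Let $K$ be the kernel of $\Oc^{\oplus r} \to \Oc(1)$. By Lemma \ref{ZeroLocusLem}, $j: \Pb^{r-1} \times \tilde Z \hook D$ is the vanishing locus of a section of $K$. The Whitney formula gives $c_{r-1}(K) = (-c_1(\Oc(1)))^{r-1}$. If $p$ denotes the projection to $\tilde Z$, then
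$$p_*j^!j_*p^!\beta = p_*\big(c_{r-1}(K) \cap p^!\beta\big) = (-1)^{r-1}\beta.$$
So $j_*p^!$ is injective. Take $T$ from Lemma \ref{DivisorLem}, and let $W$ be the part of the preimage of $Z$ where $t = 1$. By \eqref{PushPullEq} we have $\beta_W = (j_*p^!\beta)_{D^1}$, and Lemma \ref{DivisorLem} completes the proof.
\end{proof}

\subsection{Local classes}\label{LocalSubSect}

We now construct a test pair from which all others are pulled back, up to affine bundles.

\begin{cons}\label{QCons}
Let $Q \subset \tilde M \times \Ab^{r+1}$ be defined by
$$f_1u_1 + \cdots + f_ru_r = t(1-t).$$
As in Lemma \ref{DivisorLem}, the projection $q: Q \to \tilde M$ is smooth. We have $\tilde Z \times_{\tilde M} Q = Z^0 \sqcup Z^1$, where $Z^i \simeq \tilde Z \times \Ab^r$ is the locus $t = i$. Setting $u = 0$ and $t = 0$ defines a section $s_0$ of $q$ that misses $Z^1$.
\end{cons}

\begin{lem}\label{UniversalLem}
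For every test pair $(T,W)$ there are a composition of affine bundles $T' \to T$ and an $M$-morphism $T' \to Q$ such that $W$ and $Z^1$ have the same preimage in $T'$.
\end{lem}
\begin{proof}
Let $T'$ be an affine bundle over $T \times_M \tilde M$ with affine total space, and put $B = \pi_0\Gamma(T', \Oc)$. The preimage of $W$ corresponds to an idempotent of $B/(f_1, \dots, f_r)$. Lift it to $t \in B$. Then $t(1-t) = \sum f_iu_i$ for some $u_i \in B$, and $(u,t)$ defines the required morphism.
\end{proof}

\begin{prop}\label{SplittingProp}
The map
$$H(\tilde M) \oplus H(Z) \to H(Q), \qquad (m, \beta) \mapsto q^!m + \beta_{Z^1}$$
is an isomorphism, and it identifies $H(Z)$ with the kernel of $s_0^!$.
\end{prop}
\begin{proof}
We have $s_0^!(q^!m + \beta_{Z^1}) = m$. If $\beta_{Z^1} = 0$, then every $\beta_W$ vanishes by Lemma \ref{UniversalLem} and $(H)$, so $\beta = 0$ by Lemma \ref{InjLem}. It remains to prove surjectivity.

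Let $U = \tilde M - \tilde Z$. Then $q^{-1}U$ is an affine bundle over $U \times \Ab^1$, so $H(\tilde M) \to H(q^{-1}U)$ is surjective by $(L)$ and $(H)$. Using both axioms once more, we see that every element of $H(Q)$ has the form $q^!m + \beta'_{Z^0} + \beta_{Z^1}$. The middle term can be eliminated, because $\beta'_{Z^0} + \beta'_{Z^1}$ is the pullback of the image of $\beta'$ in $H(\tilde M)$.
\end{proof}

\begin{cor}\label{HypersurfaceCor}
For every $X \in \Cc_A$ there is a hypersurface $Q \subset \Ab^N_A$, smooth over $A$, such that $H(Q) \cong H(\Spec(A)) \oplus H(X)$ for all localizing theories $H$.
\end{cor}
\begin{proof}
Replace $X$ by an affine bundle with affine total space, and embed it in $M = \tilde M = \Ab^n_A$.
\end{proof}

\begin{defn}
A \emph{local class} for $Z \hook M$ assigns an element $c(T,W) \in H(T)$ to every test pair, in such a way that $c(T, \emptyset) = 0$ and
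$$h^!c(T,W) = c(T', h^{-1}W)$$
for all morphisms $h: T' \to T$ in $\Sm_Y$.
\end{defn}

\begin{thm}\label{LocalThm}
For every local class $c$ there is a unique $\beta \in H(Z)$ such that $c(T,W) = \beta_W$ for all test pairs. It is determined by the values of $c$ on smooth test pairs.
\end{thm}
\begin{proof}
We have $s_0^!c(Q,Z^1) = c(\tilde M, \emptyset) = 0$. By Proposition \ref{SplittingProp}, $c(Q,Z^1) = \beta_{Z^1}$ for some $\beta$. By Lemma \ref{UniversalLem}, $c(T,W)$ and $\beta_W$ have the same pullback to $T'$, so they are equal by $(H)$. The other claims follow from Lemma \ref{InjLem}.
\end{proof}

\subsection{Proof of the duality theorem}\label{ProofSubSect}

Let $f: X \to Y$ be projective, and choose a closed embedding $X \hook M := \Pb^n \times Y$ over $Y$. The push-pull and projection formulas show that each $\lambda^\beta$ is a transfer. We first note that transfers automatically commute with certain pushforwards.

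\begin{lem}\label{TransferPushLem}
Let $\lambda$ be a transfer and $G$ a Grassmannian, and let $p$ denote the projection that forgets $G$. Then $\lambda_T(p_!\alpha) = p_*\lambda_{G \times T}(\alpha)$ for all $\alpha \in \PCob^*(G \times X_T)$.
\end{lem}
\begin{proof}
By Lemma \ref{KunnethLem} we may assume that $\alpha = b \cdot p^*\alpha'$ with $b$ pulled back from $G$. Both sides are then equal to $p_!(b) \cap \lambda_T(\alpha')$.
\end{proof}

Let $T \to M$ be a morphism in $\Sm_Y$. The map $X \times_M T \to X_T$ is a base change of the diagonal of $M$ over $Y$, so it is a derived regular embedding. Every derived regular embedding $V \hook X \times_M T$ thus has a class
$$\delta_V := [V \to X_T] \in \PCob^*(X_T).$$
These classes commute with pullback in $T$. In particular $\delta_W$ is defined for each test pair $(T,W)$ for $X \hook M$, and functoriality gives
\begin{equation}\label{DeltaEq}
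\lambda^\beta_T(\delta_W) = \beta_W.
\end{equation}

\begin{lem}\label{StandardLem}
Let $\lambda$ be a transfer such that $\lambda_T(\delta_W) = 0$ for all test pairs for $X \hook M$. Then $\lambda_T(\delta_V) = 0$ whenever $V \hook X \times_M T \hook T$ is a standard triple.
\end{lem}
\begin{proof}
Put $Z = X \times_M T$. Let $s$ be a section of a vector bundle $E$ on $T$ such that $V$ is open and closed in $Z \times_T Z(s)$. Let $\pi: P = \Pb(E \oplus \Oc) \to T$ be the projective completion of $E$, with zero section $\sigma$. We regard $P$ as an $M$-scheme through $\pi$, and $Z$ as a closed subscheme of $P$ through $\sigma$.

The map $Z \to X \times_M P$ is a base change of $\sigma$. So for every test pair $(T',W')$ for $Z \hook P$, the map $W' \to X \times_M T'$ is a derived regular embedding. The assignment $(T',W') \mapsto \lambda_{T'}(\delta_{W'})$ is a local class. By Theorem \ref{LocalThm}, there is $\gamma \in H(Z)$ with
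$$\lambda_{T'}(\delta_{W'}) = \gamma_{W'}$$
for all these pairs. One of them is $(T,V)$, with $T$ mapping to $P$ by $s$. It therefore suffices to show that $\gamma = 0$.

Let $(S,U)$ be a test pair for the other embedding $Z \hook T$. It is also a test pair for $X \hook M$, so $\lambda_S(\delta_U) = 0$. Put $P_S = P \times_T S$. Since $Z \times_P P_S = Z \times_T S$, we obtain a test pair $(P_S, \sigma U)$ for $Z \hook P$. It satisfies
$$\gamma_{\sigma U} = \sigma_*(\gamma_U) \quad \text{and} \quad \delta_{\sigma U} = [S \xrightarrow{\sigma} P_S] \cdot \pi^*\delta_U.$$
As $\lambda$ is linear and commutes with pullbacks,
$$\sigma_*(\gamma_U) = \lambda_{P_S}(\delta_{\sigma U}) = [S \xrightarrow{\sigma} P_S] \cap \pi^!\lambda_S(\delta_U) = 0.$$
Applying $\pi_*$ gives $\gamma_U = 0$. This holds for every $(S,U)$, so $\gamma = 0$ by Lemma \ref{InjLem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DualityThm}]
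Uniqueness follows from \eqref{DeltaEq} and Lemma \ref{InjLem}. Let $\lambda$ be a transfer. The assignment $(T,W) \mapsto \lambda_T(\delta_W)$ is a local class for $X \hook M$, so by Theorem \ref{LocalThm} it comes from some $\beta \in H(X)$. After replacing $\lambda$ by $\lambda - \lambda^\beta$, we may assume that all $\lambda_T(\delta_W)$ vanish. We must show that $\lambda_T$ then kills every cycle $[V \to X_T]$. We may take $V$ to be connected.

Choose a closed embedding $V \hook \Pb^N \times X_T$ over $X_T$. It is derived regular. Put $T_1 = \Pb^N \times \Pb^n \times T$, which maps to $M$ through its last two factors. Then $X \times_M T_1 = \Pb^N \times X_T$, so we have a triple
$$V \hook X \times_M T_1 \hook T_1,$$
and the class $\delta_V \in \PCob^*(X_{T_1})$ pushes forward to $[V \to X_T]$. By Lemma \ref{TransferPushLem}, it suffices to show that $\lambda(\delta_V) = 0$.

This may be checked after a move $(J)$, by $(H)$ and the naturality of $\lambda$. It may also be checked after a move $(G)$, by Lemma \ref{TransferPushLem}. By Lemma \ref{NormalFormLem} we may therefore assume that the triple is standard, and then Lemma \ref{StandardLem} applies.
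\end{proof}

\section{Proof of Theorem \ref{ExtensionThm}}\label{ExtensionSect}

In this section test pairs are taken with $Y = \Spec(A)$. We first extend $\phi$ using an embedding into a smooth scheme, and then show that the embedding does not matter. The definition of $\alpha_W$ and the formulas \eqref{PushPullEq} are valid for any Borel--Moore functor, and so for $H'$.

\begin{cons}
Let $X \hook M$ be a closed embedding with $M$ smooth over $A$, and let $\alpha \in H'(X)$. Then $(T,W) \mapsto \phi(\alpha_W)$ is a local class. By Theorem \ref{LocalThm}, there is a unique $\phi_M(\alpha) \in H(X)$ with
\begin{equation}\label{PhiEq}
\phi_M(\alpha)_W = \phi(\alpha_W)
\end{equation}
for all test pairs. By uniqueness, $\phi_M$ is additive.
\end{cons}

\begin{lem}\label{CompatLem}
Let $X' \hook M'$ and $X \hook M$ be closed embeddings into smooth $A$-schemes, and let $v: X' \to X$ lie over $g: M' \to M$.
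\begin{enumerate}
\item If $X'$ is open and closed in $X \times_M M'$, then $\phi_{M'}v^! = v^!\phi_M$.
\item If $g$ is projective, then $\phi_Mv_* = v_*\phi_{M'}$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case, a test pair $(T,W)$ for $X'$ is also one for $X$, and $(v^!\alpha)_W = \alpha_W$ holds in both theories. The claim follows from \eqref{PhiEq}.

In the second case, let $(T,W)$ be a smooth test pair for $X$. Then $T' = T \times_M M'$ is smooth over $A$, and with the preimage $W'$ of $W$ in $X' \times_{M'} T'$ it forms a test pair for $X'$. By push-pull, $(v_*\alpha)_W = g_{T*}(\alpha_{W'})$ in both theories, where $g_T: T' \to T$ is the projection. Since $\phi$ commutes with $g_{T*}$, the classes $\phi_M(v_*\alpha)$ and $v_*\phi_{M'}(\alpha)$ agree on all smooth test pairs. They are equal by Lemma \ref{InjLem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExtensionThm}]
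Any extension satisfies \eqref{PhiEq}, which proves uniqueness.

Let $X \hook M_1$ and $X \hook M_2$ be two embeddings, and embed $M_i$ as a closed subscheme of an open subset $U_i \subset \Pb^{n_i}$. Then
$$\phi_{M_1} = \phi_{U_1} = \phi_{U_1 \times \Pb^{n_2}} = \phi_{U_1 \times U_2},$$
where the first two equalities use part 2 of Lemma \ref{CompatLem} and the last uses part 1. By symmetry $\phi_{M_1} = \phi_{M_2}$. If $X$ is smooth, the choice $M = T = W = X$ shows that this map is the given one. We denote it by $\phi$ for all $X$.

If $X' \to X$ is projective and $X \hook M$, then $X'$ embeds in some $\Pb^N \times M$. So $\phi$ commutes with projective pushforwards by part 2.

Now let $V \to X$ be quasi-smooth, with $V$ connected. Choose a closed embedding of $V$ in an open subset $U \subset \Pb^N$, and put $T = U \times M$ and $Z = X \times_M T$. This gives a triple $V \hook Z \hook T$. A move $(G)$ does not change $V \to X$. A move $(J)$ replaces $V$ by an affine bundle over it, and pullback along this bundle is injective on $H$ and commutes with $\phi$ by part 1. So by Lemma \ref{NormalFormLem} we may assume that $V$ is open and closed in $Z \times_T Z(s)$, for a section $s$ of a vector bundle $E$ on $T$. Part 1, applied to $T \to M$, shows that $\phi$ commutes with pullback along $Z \to X$. Part 1, applied to $s: T \to E$ with $Z$ embedded in $E$ by the zero section, shows the same for $V \to Z$.

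Finally, suppose that two localizing theories are isomorphic on smooth schemes. The isomorphism and its inverse both extend, and by uniqueness the extensions are inverse to each other.
\end{proof}

\section{Proof of Theorems \ref{OperationalThm} and \ref{CFThm}}\label{OperationalSect}

Throughout this section $A = k$ is a field of characteristic 0. For $T$ smooth over $k$ we identify $\Omega^*(T)$ with $\Omega_*(T)$, graded by codimension. Operational groups of derived schemes are those of their truncations, as \cite{An3} Theorem 1.2 permits.

\subsection{Review of operational theories}

Let $R$ be a graded $\Lb$-algebra and put $R_* = R \otimes_\Lb \Omega_*$. A class in $\op R^*(X \to Y)$ is a family of $R$-linear maps $R_*(Y') \to R_*(X_{Y'})$, indexed by the morphisms $Y' \to Y$, that commutes with projective pushforwards and refined lci pullbacks. Refined pullbacks agree with quasi-smooth pullbacks by \cite{An3} Theorem C.1.

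A projective morphism $Y' \to Y$ is an \emph{envelope} if every subvariety of $Y$ is the birational image of a subvariety of $Y'$. By resolution of singularities, we can choose envelopes $Y_0 \to Y$ and $Y_1 \to Y_0 \times_Y Y_0$ with $Y_0$ and $Y_1$ smooth over $k$. Let $d_0, d_1: X_{Y_1} \to X_{Y_0}$ be the maps induced by the two projections. The following result is due to Gonz\'alez and Karu, and to Kimura \cite{Ki} for Chow groups.

\begin{thm}[\cite{GK1} Proposition 3.1 and Theorem 5.3, \cite{An3} Lemma 4.5]\label{KimuraThm}
If $T$ is smooth over $k$, then evaluation at $1_T$ identifies $\op R^*(X_T \to T)$ with $R_*(X_T)$. Pullback along an envelope is injective on operational groups, and the sequence
$$0 \to \op R^*(X \to Y) \to R_*(X_{Y_0}) \xrightarrow{d_0^! - d_1^!} R_*(X_{Y_1})$$
is exact.
\end{thm}

\noindent The hypothesis needed in \cite{GK1} is the exactness of $R_*(Y' \times_Y Y') \to R_*(Y') \to R_*(Y) \to 0$ for envelopes. It is proved for $\Omega_*$ in \cite{GK2}, and it is preserved by $R \otimes_\Lb -$. Theorem \ref{KimuraThm} also holds for $\op K^0$ and $G_0$, by \cite{AP} Sections 4 and 5.

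\subsection{Operational classes as Gysin maps}

\begin{proof}[Proof of Theorem \ref{OperationalThm}]
Consider families of classes $\beta_T \in \Omega_*(X_T)$, indexed by the morphisms $T \to Y$ with $T$ smooth over $k$. Call such a family \emph{compatible} if it commutes with pullbacks. We identify both groups in the statement with the group of compatible families.

An operational class gives a compatible family by evaluation at the classes $1_T$, and by Theorem \ref{KimuraThm} it is determined by this family. Conversely, let $(\beta_T)$ be compatible. The same theorem gives an operational class $c$ with value $\beta_{Y_0}$ on $Y_0$. Given $T \to Y$, choose an envelope $T' \to T \times_Y Y_0$ with $T'$ smooth. The classes $c(1_T)$ and $\beta_T$ agree after pullback along the envelope $T' \to T$, so they are equal.

A compatible family defines the linear maps $\alpha \mapsto f_{T*}(\alpha \cap \beta_T)$, and these commute with pullbacks. Conversely, let $\lambda$ be a family of maps as in the statement. For each $T \to Y$, restrict $\lambda$ to $\Sm_T$ and compose it with the surjection $\PCob^* \to \Omega^*$. This is a transfer along $f_T$, so by Theorem \ref{DualityThm} it comes from a unique $\beta_T \in \Omega_*(X_T)$.

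It remains to see that $(\beta_T)$ is compatible. Embed $X$ in $\Pb^n \times Y$. The assignment $(S,W) \mapsto \lambda_S(\delta_W)$ is a local class for $X_T \hook \Pb^n \times T$, where now $S$ is only required to be smooth over $k$. By \eqref{DeltaEq}, it equals $(\beta_T)_W$ on smooth test pairs. By Theorem \ref{LocalThm}, it then does so on all test pairs. Hence, for $h: T' \to T$ and any test pair $(S,W)$ for $X_{T'}$,
$$(\beta_{T'})_W = \lambda_S(\delta_W) = (\beta_T)_W = (h^!\beta_T)_W.$$
Lemma \ref{InjLem} gives $\beta_{T'} = h^!\beta_T$.
\end{proof}

\subsection{The operational Conner--Floyd theorem}

We use two known facts. First, the Landweber--Novikov operations make $\Omega^*(T)$, for $T$ smooth over $k$, a graded comodule over the Hopf algebroid of formal group laws and strict isomorphisms, and pullbacks are comodule maps (\cite{LM} Example 4.1.25, \cite{Se}). Second, if $R$ is Landweber exact, then $R \otimes_\Lb -$ is exact on graded comodules \cite{La,Na}.

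\begin{proof}[Proof of Theorem \ref{CFThm}, part 1]
Choose a closed embedding $X \hook U \times Y$ with $U$ smooth over $k$, so that $X_{Y_i}$ is closed in the smooth variety $U \times Y_i$. Let $Q_i$ be the associated variety of Construction \ref{QCons}. Proposition \ref{SplittingProp} identifies $\Omega_*(X_{Y_i})$ with the kernel of a pullback map out of $\Omega^*(Q_i)$. This makes it a comodule.

By Lemma \ref{UniversalLem} and $(H)$, the map $\beta \mapsto \beta_W$ on $\Omega_*(X_{Y_0})$ is a comodule map for every test pair. The composition of $d_j^!$ with the inclusion $\Omega_*(X_{Y_1}) \subset \Omega^*(Q_1)$ is of this form. So $d_0^! - d_1^!$ is a comodule map, and $R \otimes_\Lb -$ preserves its kernel. The first claim now follows from Theorem \ref{KimuraThm}, applied to $\Lb$ and to $R$.

The ring $R = \Zb[b^{\pm 1}]$ with the law $x + y - bxy$ is Landweber exact. On smooth varieties $R_* \cong G_0[b^{\pm 1}]$, by \cite{LM} Corollary 4.2.12. By Theorem \ref{ExtensionThm}, this extends to an isomorphism of localizing theories. (For classical schemes that isomorphism is due to Dai \cite{Da}.) Comparing the exact sequences of Theorem \ref{KimuraThm} gives $\op R^* \cong \op K^0[b^{\pm 1}]$. Setting $b = 1$ proves the second claim.
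\end{proof}

\begin{cons}\label{ExampleCons}
On $P = \Pb^2 \times \Pb^2$, take the line bundles
$$\Ls_1 = \Oc(2,0), \qquad \Ls_2 = \Oc(0,2), \qquad \Ls_3 = \Oc(-2,-2).$$
Let $Y_0$ be the fibre product over $P$ of the projective completions $\Pb(\Ls_i \oplus \Oc)$. Let $D_i \subset Y_0$ be the divisor where the $i$th coordinate is zero. Let $\sigma_0, \sigma_\infty: P \to Y_0$ be the disjoint sections on which all three coordinates are zero, respectively infinite. Then $\sigma_0^*\Oc(D_i) \cong \Ls_i$ and $\sigma_\infty^*\Oc(D_i) \cong \Oc$.

Let $Y$ be the proper variety obtained by gluing the two sections to each other \cite{Fe}. For large $m$, the line bundle $\Oc(D_1 + D_2 + D_3) \otimes \Oc(m,m)$ is ample. Its restrictions to the two sections are isomorphic, so it descends to an ample line bundle on $Y$. Thus $Y$ is projective.
\end{cons}

\begin{proof}[Proof of Theorem \ref{CFThm}, part 2]
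The morphism $Y_0 \to Y$ is an envelope, and we may take $Y_1 = Y_0 \sqcup P \sqcup P$. By Theorem \ref{KimuraThm}, the rings $\op\Omega^*(Y)$ and $\op\CH^*(Y)$ are the kernels of $\sigma_0^* - \sigma_\infty^*$ on $\Omega^*(Y_0)$ and on $\CH^*(Y_0) = \Zb_a \otimes_\Lb \Omega^*(Y_0)$.

Write $\Omega^*(P) = \Lb[x_1,x_2]/(x_1^3,x_2^3)$ and $\xi_i = c_1(\Oc(D_i))$. The products $\xi_I = \prod_{i \in I}\xi_i$, for $I \subset \{1,2,3\}$, form a basis of $\Omega^*(Y_0)$ over $\Omega^*(P)$, and
\begin{equation}\label{GluingEq}
(\sigma_0^* - \sigma_\infty^*)\Big(\sum_I \alpha_I\xi_I\Big) = \sum_{I \neq \emptyset}\alpha_I\prod_{i \in I}c_1(\Ls_i).
\end{equation}
In the Chow ring, $x_2\xi_1 - x_1\xi_2$ is sent to $2x_1x_2 - 2x_1x_2 = 0$. It therefore defines a class in $\op\CH^2(Y)$.

Any lift of this class to $\Omega^*(Y_0)$ differs from $x_2\xi_1 - x_1\xi_2$ by an element of $\Lb^{<0}\Omega^*(Y_0)$. Each $c_1(\Ls_i)$ lies in $(2, \Lb^{<0})\,\Omega^*(P)$. So modulo the ideal $J = (2, \Lb^{<0}) \cdot \Lb^{<0}$, formula \eqref{GluingEq} sends every lift to
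$$x_2(2x_1 + a_{11}x_1^2) - x_1(2x_2 + a_{11}x_2^2) = a_{11}(x_1^2x_2 - x_1x_2^2).$$
Here $a_{11}$ is the coefficient of $xy$ in the universal formal group law. It generates $\Lb^{-1} \cong \Zb$, whereas $J \cap \Lb^{-1} = 2\Lb^{-1}$. The displayed element is therefore nonzero modulo $J$, and no lift lies in $\op\Omega^*(Y)$.
\end{proof}

\end{document}
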